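\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\cF{{\mathcal F}}
\def\tF{\widetilde{\mathcal F}}
\def\tM{\widetilde M}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}

\begin{document}

\title[A local criterion for integrability]{A local criterion for the integrability of codimension one Anosov actions of $\RR^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $C^2$ codimension one Anosov actions of $\RR^k$, $k\geq1$, on closed manifolds of dimension $n+k$, $n\geq3$. We prove that if one non-trivial strong stable holonomy sends one strong unstable arc to a rectifiable curve, then the action is conjugate, up to an automorphism of $\RR^k$, to the suspension of an affine action of $\ZZ^k$ on $\TT^n$. The same holds if one strong unstable arc carries a non-zero continuous strong stable vector field of bounded variation. No invariant volume is needed. For all other actions we determine the H\"older regularity of $E^{ss}\oplus E^{uu}$ along unstable leaves at every point. In particular, the theorem of Barbot and Maquera on volume preserving actions with $C^1$ bundle $E^{ss}\oplus E^{uu}$ holds as soon as this bundle is differentiable at a single point.
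\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a locally free $C^2$ action of $\RR^k$, $k\geq 1$, on a closed connected manifold $M$ of dimension $n+k$. It is \textit{Anosov} if, for some $a_0\in\RR^k$, the map $f=\phi^{a_0}$ preserves a continuous splitting
$$TM=E^{ss}\oplus T\cO\oplus E^{uu},$$
where $T\cO$ is tangent to the orbits, $E^{ss}$ is uniformly contracted and $E^{uu}$ is uniformly expanded. It has \textit{codimension one} if $\dim E^{uu}=1$. We write $\cF^{ss},\cF^{uu}$ for the strong foliations, $\cF^s,\cF^u$ for the weak ones, and $E^{su}=E^{ss}\oplus E^{uu}$. \textit{In the whole paper, $\phi$ is a codimension one Anosov action and $n\geq3$.}

Codimension one Anosov diffeomorphisms are conjugate to toral automorphisms \cite{Fr,Ne}, and Verjovsky's conjecture predicted that for $k=1$ the flow $\phi$ is topologically equivalent to a suspension. Fenley, Mann and Potrie \cite{FMP} recently found counterexamples with $n=3$, so some hypothesis is needed. The classical ones concern $E^{su}$. The flow is a suspension if this bundle is integrable (Plante \cite{Pl1}), of class $C^1$ (Ghys \cite{Gh}) or Lipschitz (Simi\'c \cite{Si1}). For volume preserving flows, a H\"older exponent close enough to $1$ suffices \cite{Si2,Si3}. For arbitrary $k$, Barbot and Maquera \cite[Theorem 1]{BM} obtained a topological equivalence with a toral suspension when $\phi$ preserves a volume and $E^{su}$ is $C^1$.

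These criteria ask for regularity of the whole bundle on the whole manifold. We show that one stable direction along one unstable arc is enough. Call $\phi$ \textit{standard} if, after composition with a linear automorphism of $\RR^k$, it is topologically conjugate to the suspension of an Anosov action of $\ZZ^k$ by affine maps of $\TT^n$. The conjugacy preserves the parametrization, so a standard flow is a suspension with constant roof. Arcs are always compact and not reduced to a point.

\begin{theorem}\label{thm:main}
Let $\phi$ be a $C^2$ codimension one Anosov action of $\RR^k$ on a closed connected manifold of dimension $n+k$, $n\geq3$. Assume one of the following.
\begin{itemize}
\item[(a)] For two distinct points $x,x'$ of some strong stable leaf, the strong stable holonomy from $(\cF^u(x),x)$ to $(\cF^u(x'),x')$ maps some strong unstable arc through $x$ onto a rectifiable curve.
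\item[(b)] Along some strong unstable arc there is a continuous vector field of bounded variation which is tangent to $E^{su}$, and not everywhere tangent to $E^{uu}$.
\end{itemize}
Then $E^{su}$ is integrable and $\phi$ is standard.
\end{theorem}

Condition (b) holds if $E^{su}$ is $C^1$, or just Lipschitz on some open set. An affine Anosov action of $\ZZ^k$ has a finite orbit, so it becomes linear on a subgroup of finite index; the statements of \cite{BM} are likewise to be read up to finite coverings. Condition (a) is also necessary: when $E^{su}$ is integrable, strong stable holonomies send strong unstable arcs to strong unstable arcs. Gogolev \cite{Go} raises, for flows, the question whether a single coincidence of this last kind forces integrability. Theorem~\ref{thm:main} gives a positive answer when $\dim E^{uu}=1$ and $\dim M\geq4$.

Theorem~\ref{thm:main} also lets us compute the regularity in all the remaining cases. Fix Riemannian metrics on $M$ and on its Grassmann bundle, and let $d^{uu}$ be the distance along strong unstable leaves. For $x\in M$ put
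\begin{align*}
[E^{su}]_\theta(x)&=\sup_{0<d^{uu}(x,x')\leq1}\frac{\operatorname{dist}(E^{su}(x),E^{su}(x'))}{d^{uu}(x,x')^\theta},\\
B_\theta(x)&=\sup_{t\in\ZZ,\ t\geq0}\ \|Df^t|_{E^{ss}(x)}\|\,\|Df^t|_{E^{uu}(x)}\|^\theta .
\end{align*}
Both quantities may be infinite.

\begin{theorem}\label{thm:exact}
Assume that $\phi$ is not standard. For every $\theta\in(0,1)$ there is $C>0$ such that, at every point $x$ of $M$,
$$C^{-1}B_\theta(x)\leq 1+[E^{su}]_\theta(x)\leq C B_\theta(x).$$
\end{theorem}

The right inequality is a form of the classical bunching estimate \cite{HPS,Ha}. Estimates of this type are known to be sharp for generic systems in various classes \cite{Ha,HW}. The left inequality says that here the estimate is sharp for every non-standard action, at every point. It is similar in spirit to the dichotomy for Weierstrass series in \cite{KMY}.

\begin{corollary}\label{cor:point}
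Let $\theta>1/(n-1)$. The action $\phi$ is standard in each of the following cases:
\begin{enumerate}
\item $\phi$ preserves a volume and $E^{su}$ is $\theta$-H\"older at one point (for instance, differentiable at one point);
\item $E^{su}$ is $\theta$-H\"older on one strong unstable arc.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:global}
If $\phi$ is not standard and $0<\theta<1$, then $E^{ss}$ is $\theta$-H\"older if and only if $B_\theta$ is bounded. If moreover $k=1$, then $E^{ss}$ is $\frac1{n-1}$-H\"older if and only if the flow preserves a volume and is uniformly quasiconformal on $E^{ss}$.
\end{corollary}

Here a volume is a measure with continuous positive density. In \S\ref{sec:concl} we show that, for all $n\geq 3$ and $k$, the number $1/(n-1)$ cannot be lowered, and that the hypotheses of Theorem~\ref{thm:main} cannot be replaced by a H\"older condition with a fixed exponent smaller than $1$.

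The proof of Theorem~\ref{thm:main} has two parts. In \S\ref{sec:parallel} we show that an action with infinitely many ``parallel'' unstable leaves is standard. We use the horocycle flow of Margulis and Marcus \cite{Mg,Mc} and, in the spirit of Ratner \cite{Ra}, an invariant relation in $M\times M$. In \S\ref{sec:temporal} we find parallel leaves in a common level set of the temporal functions. Such level sets are used in \cite{GRH,Go} when $E^{uu}$ is $C^1$. In our setting the temporal functions need not be $C^1$, and the main point is that for $n\geq3$ they still have integrable Jacobians. Theorem~\ref{thm:exact} and the corollaries are proved in \S\ref{sec:exact}.

\section{Preliminaries}

\subsection{Notation and known facts}
Put $d=n-1=\dim E^{ss}\geq2$. The Anosov elements with the same stable and unstable bundles as $a_0$ contain an open cone $\cA_0$. For integers $t\geq0$ let
$$r_t(y)=\|Df^{-t}|_{E^{uu}(y)}\|,\qquad S_t(y)=|\det Df^{-t}|_{E^{ss}(y)}|.$$
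The letter $C$ denotes positive constants independent of $t$, which may change from line to line. Fix $\lambda>0$ such that $r_t$ and $\|Df^t|_{E^{ss}}\|$ are at most $Ce^{-\lambda t}$. All singular values of $Df^{-t}|_{E^{ss}}$ are at least $C^{-1}e^{\lambda t}$. Since $d\geq2$, this gives
\begin{equation}\label{eq:sing}
\|Df^{-t}|_{E^{ss}(y)}\|\leq Ce^{-\lambda t}S_t(y).
\end{equation}
Besides the local product structure, we use the following facts.

\smallskip
\noindent\textbf{(F1)} The splitting is H\"older, and the strong leaves are uniformly $C^2$ immersed Euclidean spaces \cite{HPS}. The bundle $E^s=E^{ss}\oplus T\cO$ is $C^1$. This follows from the $C^r$ section theorem of \cite{HPS} applied to hyperplanes of $TM/T\cO$: as $\dim E^{uu}=1$, its bunching condition reduces to the contraction of $E^{ss}$.

\smallskip
\noindent\textbf{(F2)} Compact orbits are dense (\cite{Ve} for $k=1$, \cite{BMt} in general). Hence all weak leaves are dense. Indeed, let $Z$ be the closure of a weak unstable leaf. If $q$ is near $Z$ and has a compact orbit, then $\cF^{ss}(q)$ meets $Z$, and iterating an element of $\cA_0$ which fixes $q$ gives $q\in Z$. So $Z$ is open. The stable case is symmetric.

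\smallskip
\noindent\textbf{(F3)} On the universal covering $\tM$, the lifted action (still denoted by $\phi$) is free, an orbit meets a strong leaf at most once, and a leaf of $\tF^s$ meets a leaf of $\tF^u$ in at most one orbit (\cite{BMt}; see \cite[\S2.3]{BM}, where the reducible case is included). In particular a leaf of $\tF^s$ meets a leaf of $\tF^{uu}$ at most once.

\smallskip
\noindent\textbf{(F4)} \textit{Bounded distortion.} If $f^{-t}y$ and $f^{-t}y'$ are at bounded distance in a strong stable leaf, then $r_\tau(y)/r_\tau(y')$ and $S_\tau(y)/S_\tau(y')$ are bounded for $0\leq\tau\leq t$. On a strong unstable arc of bounded length, $r_t$ varies by a bounded factor. A strong unstable arc through $f^{-t}y$ has length $O(r_t(y))$ if and only if its image by $f^t$ has length $O(1)$. These are the usual consequences of H\"older continuity.

\smallskip
\noindent\textbf{(F5)} There is $\varepsilon_0>0$ such that no $\phi^b$ with $0<|b|<\varepsilon_0$ preserves a leaf of $\cF^{ss}$. Indeed, if $\phi^b$ preserves $\cF^{ss}(x)$, it fixes every limit point of $f^tx$, $t\to+\infty$. But the action is locally free and $M$ is compact.

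\subsection{Minimal sets of the strong unstable foliation}
The next lemma adapts an argument of Plante \cite{Pl1}; see also \cite{LMV}. Fix a point $p$ with compact orbit, and let $\Lambda$ be its isotropy lattice.

\begin{lemma}\label{le:min}
There are a closed subgroup $H\supset\Lambda$ of $\RR^k$ and an equivariant $C^1$ submersion $\pi:M\to\RR^k/H$, constant on strong leaves, whose fibers are the minimal sets of $\cF^{uu}$.
\end{lemma}

\begin{proof}
Let $X$ be minimal among non-empty compact $\Lambda$-invariant $\cF^{uu}$-saturated sets. Its translates $\phi^aX$ have the same property, so any two are equal or disjoint. Their union is compact and $\cF^u$-saturated, hence is $M$. We may assume that $p\in X$. Let $H$ be the stabilizer of $X$ and put $\pi=a+H$ on $\phi^aX$. This map has a closed graph, so it is continuous. It is constant on strong leaves because $f$ acts isometrically on $\RR^k/H$.

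Let $\omega$ be the continuous invariant $\RR^k$-valued $1$-form which vanishes on $E^{su}$ and takes the value $a$ on the vector field generated by $a$. A point $x'$ near $x$ is reached from $x$ by a strong stable segment and a strong unstable segment, both of length $O(|x'-x|)$, followed by some $\phi^b$. In a chart, $b=\omega_x(x'-x)+o(|x'-x|)$. So $\pi$ is a $C^1$ submersion, with differential induced by $\omega$.

The same construction for $\cF^{ss}$ gives a set $X'\ni p$ saturated by both strong foliations. By minimality $X=X'$. Thus $\cF^{ss}(p)$ and $\cF^{uu}(p)$ are dense in $X$. Let $x\in X$ and $a\in\Lambda\cap\cA_0$, and let $z\in X$ be a limit point of $\phi^{-ja}x$, $j\to+\infty$. Given $\varepsilon>0$, take $q\in\cF^{ss}(p)$ very close to $z$. For infinitely many $j$, the leaf $\cF^{uu}(\phi^{-ja}x)$ meets $\phi^{b}\cF^{ss}_{\rm loc}(q)$ for some $|b|<\varepsilon$. Applying $\phi^{ja}$, and letting $j\to\infty$ and then $\varepsilon\to0$, we see that the closure of $\cF^{uu}(x)$ contains $p$. It is therefore $X$.
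\end{proof}

We keep the notation $X$, $H$, $\omega$, and write $H^0$ for the identity component of $H$.

\begin{lemma}\label{le:std}
The action is standard if and only if $H$ is discrete, and then $E^{su}$ is integrable. If the lift of $\phi$ to a double covering is standard, so is $\phi$.
\end{lemma}

\begin{proof}
If $H$ is discrete, the fibers of $\pi$ are closed connected manifolds tangent to $E^{su}$, and $\phi$ is the suspension of the action of the lattice $H$ on $X$. An element of $H\cap\cA_0$ acts on $X$ as a codimension one Anosov diffeomorphism, so it is conjugate to a hyperbolic automorphism of $\TT^n$ \cite{Fr,Ne}. Homeomorphisms commuting with such an automorphism are affine \cite{Wa}. Hence $\phi$ is standard.

Conversely, a standard action has a continuous equivariant map to the quotient of $\RR^k$ by a lattice. This map is constant on strong leaves, hence on $X$, so the lattice contains $H$. Finally, the preimage of $X$ in a double covering consists of at most two minimal sets, which $H$ permutes. If their stabilizer is discrete, so is $H$.
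\end{proof}

The hypotheses of Theorem~\ref{thm:main} lift to finite coverings. So, \textit{until the end of \S\ref{sec:temporal}, we assume that $E^{uu}$ is oriented.}

\subsection{The horocycle flow}

\begin{lemma}\label{le:horo}
There are a linear form $\chi$ on $\RR^k$ with $\chi(a_0)>0$, and a continuous flow $h^u$ whose orbits are the strong unstable leaves, such that:
\begin{enumerate}
\item $\phi^a\circ h^u=h^{e^{\chi(a)}u}\circ\phi^a$;
\item if $x,y\in\tM$ lie in the same strong stable leaf, and $\tF^{uu}(y)$ meets $\tF^{ss}(h^ux)$ for all $u$ in an interval containing $0$, then for these $u$ the intersection point is $h^uy$.
\end{enumerate}
\end{lemma}

\begin{proof}
Strong stable leaves have polynomial growth, since $f^t$ sends a ball of radius $R$ into a unit ball for some $t=O(\log R)$. By Plante's averaging theorem \cite{Pl2}, which only involves a pseudogroup of homeomorphisms, $\cF^{ss}$ has a non-zero holonomy invariant transverse measure, finite on compact sets. Multiplying by the leafwise volume identifies such measures with a weakly closed convex cone of finite measures on $M$. This cone has a compact base, and $\RR^k$ acts on it linearly and continuously. Take a minimal non-zero closed convex invariant subcone. By the Schauder--Tychonoff theorem each $\phi^a$ has an eigenvector in it; by commutativity and minimality, $\phi^a$ is a scalar on it.

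We obtain measures $\nu$ on weak unstable leaves, invariant under strong stable holonomy, with $\nu(\phi^aE)=e^{\chi(a)}\nu(E)$ for a linear form $\chi$. In the coordinates $(y,a)\mapsto\phi^ay$, with $y$ in a strong unstable leaf, $\nu$ is therefore a product $m\otimes e^{\chi(a)}da$. The measures $m$ on strong unstable leaves satisfy $m(\phi^aI)=e^{\chi(a)}m(I)$. Moreover, if a strong stable holonomy sends $y$ to $\phi^{g(y)}y'$, where $y$ and $y'$ run over strong unstable arcs, then
\begin{equation}\label{eq:transport}
dm(y)=e^{\chi(g(y))}\,dm(y').
\end{equation}
By (F2) and \eqref{eq:transport}, $m$ is positive on every arc. By compactness, the measures of arcs of length one lie between two positive constants. Applying $f^t$, we deduce that $\chi(a_0)>0$ and that $m$ has no atoms. Let $h^ux$ be the point of $\cF^{uu}(x)$ at signed $m$-distance $u$ from $x$. Item (1) is clear. The continuity of $h$ follows from \eqref{eq:transport}, and so does item (2), since in that case $g=0$ by (F3).
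\end{proof}

\section{Actions with parallel unstable leaves}\label{sec:parallel}

Two points $x,y\in M$ are \textit{parallel} if $h^uy\in\cF^{ss}(h^ux)$ for all $u\in\RR$.

\begin{theorem}\label{thm:parallel}
If there is an infinite set of pairwise parallel points, then $\phi$ is standard.
\end{theorem}

Let $K$ be such a set. Replacing it by some $\phi^aK$, we assume that $K\subset X$. We must show that $H^0=0$.

\subsection{The closure of the parallelism relation}

\begin{lemma}\label{le:chi}
The form $\chi$ vanishes on $H^0$.
\end{lemma}

\begin{proof}
Let $\cR\subset M\times M$ be the set of parallel pairs. Both $\cR$ and its closure are symmetric and invariant under the diagonal actions of $\phi$ and $h$. For large $t$, the set $f^{-t}K$ contains as many points as we wish at mutual strong stable distance at least $1$. So there are pairs $(x_j,y_j)\in\cR$ at strong stable distance at least $1$ whose distance in $M$ tends to $0$. Write
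$$y_j=h^{u_j}\phi^{b_j}z_j,\qquad z_j\in\cF^{ss}_{\rm loc}(x_j),$$
where $u_j$, $b_j$ and the strong stable distance from $x_j$ to $z_j$ tend to $0$. For large $j$ we have $u_j\neq0$. Otherwise $\phi^{b_j}$ would preserve $\cF^{ss}(x_j)$, and (F5) would give $y_j=z_j$. Apply $\phi^{t_ja_0}$, where the real number $t_j$ is defined by $e^{t_j\chi(a_0)}|u_j|=1$, and pass to a limit. We get a pair $(z,h^{\pm1}z)\in\overline\cR$. Let $X_1$ be the fiber of $\pi$ through $z$. By minimality and symmetry, $\overline\cR$ contains $(w,h^{1}w)$ and $(w,h^{-1}w)$ for all $w\in X_1$.

Assume that $\chi(H^0)=\RR$. Applying $H^0$, which preserves $X_1$, we get $(w,h^uw)\in\overline\cR$ for all $w\in X_1$ and all $u$. Hence $\overline\cR\supset X_1\times X_1$. In particular $(w,\phi^aw)\in\overline\cR$, where $w\in X_1$ and $a\in H^0$ is very small with $\chi(a)\neq0$. Let $c$ be a transverse coordinate for $\cF^s$ near $w$. The function
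$$u\longmapsto c(h^u\phi^aw)-c(h^uw)=c(h^{e^{-\chi(a)}u}w)-c(h^uw)$$
changes sign at $0$. So if $(x,y)\in\cR$ tends to $(w,\phi^aw)$, there is $u\to0$ such that $h^ux$ and $h^uy$ lie in the same weak stable plaque. Then $h^uy\in\phi^b\cF^{ss}_{\rm loc}(h^ux)$ with $b\to a$. As $x$ and $y$ are parallel, $\phi^b$ preserves $\cF^{ss}(h^ux)$. This contradicts (F5).
\end{proof}

For $k=1$ this already proves Theorem~\ref{thm:parallel}. For $k\geq2$ we still have to rule out a torus extension.

\subsection{Proof of Theorem~\ref{thm:parallel}}
Since $H/H^0$ is discrete in $\RR^k/H^0$, counting ranks shows that $\Lambda\cap H^0$ is a lattice in $H^0$. If $a\in\ker\chi$ and $\phi^a$ fixes a point, then $\phi^a$ commutes with $h$ and fixes a weak unstable leaf pointwise, so it is the identity. By Lemma~\ref{le:chi}, the torus $T=H^0/(\Lambda\cap H^0)$ therefore acts freely on $X$. The quotient $X/T$ is a closed connected $n$-manifold. For $a\in\Lambda\cap\cA_0$, the map $\phi^a$ induces on it a codimension one Anosov diffeomorphism. By \cite{Fr,Ne} we may identify $X/T$ topologically with $\TT^n$, and this diffeomorphism with a hyperbolic automorphism $A$.

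Write $\RR^n=E_A^s\oplus E_A^u$, with $\dim E_A^u=1$. Every non-constant monic integer factor of the characteristic polynomial of $A$ has a root of modulus greater than $1$. So this polynomial is irreducible, and $A$ preserves no proper non-trivial subtorus.

Strong leaves in $X$ cover, hence project homeomorphically onto, the stable and unstable leaves of $A$. Thus the translations by $s\in E_A^s$ and by $v\in E_A^u$ lift along strong leaves to continuous actions $\alpha_s$ and $\beta_v$ on $X$. These commute with $T$, and $\phi^a$ conjugates them to $\alpha_{As}$ and $\beta_{Av}$.

Take $x$ and $y=\alpha_sx$ in $K$, with $s\neq0$. Write $h^ux=\beta_{v(u)}x$, $h^uy=\beta_{v'(u)}y$ and $h^uy=\alpha_{s(u)}h^ux$. Then $v'(u)-v(u)+s-s(u)\in\ZZ^n$. The continuous function $v'-v$ takes countably many values, so it vanishes. Then $s(u)=s$, because $E^s_A\cap\ZZ^n=0$. Hence $\beta_v\alpha_s=\alpha_s\beta_v$, for all $v$, at the point $x$. The same equality follows on the $\beta$-orbit of $x$, and by density on $X$.

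So the group $G$ of those $s\in E^s_A$ for which $\alpha_s$ commutes with all $\beta_v$ is non-zero and $A$-invariant. Its image in $\TT^n$ is infinite, hence dense. For any $s'\in E_A^s$ and $v\in E^u_A$, the commutator $[\alpha_{s'},\beta_v]$ covers the identity, so it is given by a continuous map $\TT^n\to T$. This map is $G$-invariant, hence constant. The commutators are thus central, and define a continuous bi-additive map $E_A^s\times E_A^u\to T$. It lifts to an $A$-invariant bilinear map with values in $H^0$. If this map were non-zero, the inverse of the expanding eigenvalue of $A$ would be an eigenvalue. The other $n-2\geq1$ eigenvalues, all contracting, would then have product $\pm1$, which is absurd. (This is the obstruction used by Ghys \cite{Gh}.)

Hence $\alpha$ and $\beta$ commute, and define an action of $\RR^n$ on $X$. The subgroup $\ZZ^n$ acts through a morphism $\rho:\ZZ^n\to T$ with $\rho\circ A=\rho$. Since $A-\mathrm{Id}$ has finite cokernel, $\rho$ has finite image. So each $\RR^n$-orbit is compact and meets each $T$-orbit in a finite set. It is also $\cF^{uu}$-saturated, hence equal to $X$. Thus $T$ is finite and $H^0=0$. \qed

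\section{Temporal functions}\label{sec:temporal}

Fix a leaf $L$ of $\tF^{ss}$, with its Riemannian volume. For each leaf $W$ of $\tF^s$ choose, using (F3), a map $b_W:W\to\RR^k$ which is constant on strong stable leaves and satisfies $b_W\circ\phi^a=b_W+a$. Let $\Omega_W$ be the open set of points $y\in L$ such that $\tF^{uu}(y)$ meets $W$, and let $p_W(y)$ be the intersection point. The \textit{temporal function} of $W$ is the continuous map
$$\Delta_W=b_W\circ p_W:\Omega_W\to\RR^k .$$

\subsection{Differentiable approximations}
Let $\psi$ be a smooth flow on $M$ transverse to $\cF^s$. For $q\in\tM$, the map $(\tau,a,z)\mapsto\psi^\tau\phi^az$, with $z\in\tF^{ss}_{\rm loc}(q)$, is a $C^2$ chart around $q$, with size and bounds independent of $q$. Let $G_q$ be the coordinate $a$ in this chart. For $y\in\Omega_W$ put
$$F_{W,t}(y)=\Delta_W(y)+G_q(f^{-t}y),\qquad q=f^{-t}p_W(y).$$

\begin{lemma}\label{le:approx}
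Let $Z\subset\Omega_W$ be compact. For $t$ large, $F_t=F_{W,t}$ is defined and $C^1$ near $Z$, and $dF_t(y)=dG_q(f^{-t}y)\circ Df^{-t}$. For $y\in Z$ and $v\in E^{ss}(y)$,
\begin{align}
|F_t(y)-\Delta_W(y)|&\leq Cr_t(y),\label{eq:c0}\\
|(dF_{t+1}-dF_t)(v)|&\leq Cr_t(y)\,|Df^{-t}v|,\label{eq:c1}\\
|dF_t(v)|+|dF_{t+1}(v)|&\leq Cte^{-\lambda t}\,|Df^{-t}v|.\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
The distance from $z=f^{-t}y$ to $q$ is at most $Cr_t(y)$. So $F_t$ is defined, and \eqref{eq:c0} holds. If $\hat y$ is near $y$, the point $\hat q=f^{-t}p_W(\hat y)$ lies in the weak stable plaque of $q$, and $G_q-G_{\hat q}$ is the constant $\Delta_W(\hat y)-\Delta_W(y)$. Hence $F_t(\hat y)=\Delta_W(y)+G_q(f^{-t}\hat y)$, which gives the formula for $dF_t$.

It follows that $dF_{t+1}(y)-dF_t(y)=dG(z)\circ Df^{-t}$, where $G=G_{f^{-1}q}\circ f^{-1}-G_q$. The function $G$ is uniformly $C^2$ and vanishes on the weak stable plaque of $q$, so $dG(q)$ vanishes on $E^s(q)$. As $E^s$ is $C^1$, the norm of $dG(z)$ on $E^s(z)$ is at most $Cr_t(y)$. This is \eqref{eq:c1}. Summing it, and using $r_\tau(y)|Df^{-\tau}v|\leq Ce^{-\lambda t}|Df^{-t}v|$ for $\tau\leq t$, we get \eqref{eq:size}.
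\end{proof}

\subsection{Visits to a given arc}
Let $I$ be a strong unstable arc in $M$, and $I_0$ an arc in its interior. By (F2) and compactness there is $R$ such that, for every $z\in M$, the ball of radius $R$ about $z$ in $\cF^{ss}(z)$ contains a point $\phi^aw$ with $w\in I_0$ and $|a|\leq R$. The choice can be made locally continuous, hence globally Borel. Apply this to the projection of $f^{-t}y$, for $y\in L$. We obtain $w_t\in I_0$, $|a_t|\leq R$ and $y_t\in L$, depending on $y$, such that $f^{-t}y_t$ projects to $\phi^{a_t}w_t$ and is at strong stable distance at most $R$ from $f^{-t}y$. (Here $t$ is large, so there is no conflict with the notation $a_0$.) In particular $y_t\to y$ as $t\to\infty$.

Given $C_1\geq1$, let $I_t(y)$ be the strong unstable arc with center $w_t$ and radius $C_1r_t(y)$. It lies in $I$ for $t$ large.

\begin{lemma}\label{le:count}
For every compact $Z\subset L$ and every finite measure $\mu$ on $I$, the integrals $\int_Z\mu(I_t(y))\,S_t(y)\,dy$ are bounded as $t\to\infty$.
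\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to bound, uniformly in $w\in I$ and $t$, the volume of $f^{-t}\{y\in Z: w\in I_t(y)\}$. If $y\in Z$ and $w\in I_t(y)$, then by (F4) some lift of $f^tw$ is at bounded strong unstable distance from $\phi^{-a_t}y_t$. This lift lies in a fixed compact subset of $\tM$, so there are boundedly many possibilities for it. It determines $y_t$, which by (F3) is the only point of $L$ in its weak unstable leaf. Our set is thus covered by a bounded number of strong stable balls of radius $R$.
\end{proof}

\subsection{Vanishing of the Jacobians}

\begin{proposition}\label{pro:jac}
Assume (a) or (b). Let $W_1,\dots,W_d$ be leaves of $\tF^s$, not necessarily distinct, and let $F^i_t$ be a fixed coordinate of $F_{W_i,t}$. Then
$$\Theta_t=dF^1_t\wedge\dots\wedge dF^d_t$$
tends to $0$ in $L^1_{\rm loc}(\Omega_{W_1}\cap\dots\cap\Omega_{W_d})$.
\end{proposition}

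\begin{proof}
Let $I$ be the arc given by the hypothesis. In case (a), write the holonomy on $I$ as $\sigma(w)=\phi^{g(w)}\sigma_0(w)$ with $\sigma_0(w)\in\cF^{uu}_{\rm loc}(x')$. The function $g$ is continuous and of bounded variation. Shrinking $I$, we may assume that $\sigma(w)\neq w$ on $I$. In case (b), project the vector field to $E^s$ along $E^{uu}$. This projection is Lipschitz along $I$, by (F1). Shrinking $I$, we get a nowhere zero continuous section $V$ of $E^{ss}$ of bounded variation. Let $\mu$ be the sum of the length measure and of the variation measure of $g$, or of $V$.

Let $Z$ be a small closed ball in $\bigcap_i\Omega_{W_i}$. Write $F_t=(F^1_t,\dots,F_t^d)$ and $\Delta=\lim F_t$. By (F4) we can choose $C_1$ so that, whenever $y_t\in Z$, the points $q_i=f^{-t}p_{W_i}(y_t)$ lie on the lift of $\phi^{a_t}I_t(y)$ through $f^{-t}y_t$. Put
$$\varepsilon_t(y)=e^{-\lambda t}\mu(I_t(y))S_t(y)\ \geq\ e^{-\lambda t}r_t(y)S_t(y).$$
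By Lemma~\ref{le:count}, $\sum_t t\,\varepsilon_t$ is integrable on $Z$. By \eqref{eq:sing} and \eqref{eq:c1},
$$\|dF_{t+1}-dF_t\|\leq Ce^{-\lambda t}r_tS_t\leq C\varepsilon_t .$$
The difference $\Theta_{t+1}-\Theta_t$ is a sum of $d$ products. Each has one factor $dF^i_{t+1}-dF^i_t$, estimated by \eqref{eq:c1}, and $d-1\geq1$ factors estimated by \eqref{eq:size}. Therefore
$$|\Theta_{t+1}-\Theta_t|\leq Cte^{-\lambda t}r_tS_t\leq Ct\,\varepsilon_t .$$
So $dF_t(y)$ converges for almost every $y$ to a linear map $D(y):E^{ss}(y)\to\RR^d$, and $\Theta_t$ converges in $L^1(Z)$ to $\det D$.

Fix an interior point $y$ of $Z$ with $\sum_t\varepsilon_t(y)<\infty$. We will find a unit vector $v\in E^{ss}(y)$ such that, for all large $j$,
\begin{equation}\label{eq:kernel}
|dF_j(y)v|\leq C\sum_{\tau\geq j}\varepsilon_\tau(y).
\end{equation}
Then $D(y)v=0$, and the proposition follows. Below, $r_\tau$, $S_\tau$, $\varepsilon_\tau$ and $I_t$ are taken at $y$.

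\smallskip
\textit{Case (b).} Let $v_t\in E^{ss}(y_t)$ be the lift of $Df^tD\phi^{a_t}V(w_t)$. The differential $dG_{q_i}(q_i)$ vanishes on $E^{ss}(q_i)$, hence on the value at $q_i$ of the lifted field $D\phi^{a_t}V$. Between $q_i$ and $f^{-t}y_t$, this field and $dG_{q_i}$ vary by at most $C\mu(I_t)$. By the formula for $dF_t$ we get $|dF_t(y_t)v_t|\leq C\mu(I_t)$. On the other hand, \eqref{eq:sing} and (F4) give
$$1\leq C|Df^{-t}v_t|\leq Ce^{-\lambda t}S_t|v_t|.$$
Thus $|dF_t(y_t)v_t|\leq C\varepsilon_t|v_t|$. By (F4) again, $\|(dF_{\tau+1}-dF_\tau)(y_t)\|\leq C\varepsilon_\tau$ for $j\leq\tau<t$. Hence
$$|dF_j(y_t)v_t|\leq C|v_t|\sum_{\tau\geq j}\varepsilon_\tau .$$
Any limit point $v$ of $v_t/|v_t|$ satisfies \eqref{eq:kernel}.

\smallskip
\textit{Case (a).} Let $y'_t\in L$ be the point such that $f^{-t}y'_t$ projects to $\phi^{a_t}\sigma(w_t)$. For $w\in I$, the strong unstable leaf of $\sigma(w_t)$ contains $\phi^{g(w_t)-g(w)}\sigma(w)$. Lift this configuration to $\tM$, and take for $w$ the point of $I_t$ corresponding to $q_i$. We find
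$$\Delta_{W_i}(y'_t)-\Delta_{W_i}(y_t)=g(w_t)-g(w).$$
With \eqref{eq:c0} this gives $|F_t(y'_t)-F_t(y_t)|\leq C\mu(I_t)$.

For $0\leq\tau\leq t$ let $\delta_\tau$ be the strong stable distance from $f^{-\tau}y_t$ to $f^{-\tau}y'_t$. Then $\delta_\tau\leq C$ and $\delta_t\geq C^{-1}$. We claim that
\begin{equation}\label{eq:delta}
\delta_\tau\leq Ce^{-\lambda\tau}S_\tau\,\delta_0 .
\end{equation}
Indeed, let $\gamma$ be a shortest path in $L$ from $y_t$ to $y'_t$. The path $f^{-\tau}\gamma$ has an initial segment of length $\delta_\tau$, which stays at bounded strong stable distance from $f^{-\tau}y$. On the corresponding part of $\gamma$, \eqref{eq:sing} and (F4) bound $\|Df^{-\tau}|_{E^{ss}}\|$ by $Ce^{-\lambda\tau}S_\tau$. This proves the claim.

For $\tau=t$ the claim gives $\mu(I_t)\leq C\varepsilon_t\delta_0$. For $j\leq\tau<t$, integrate \eqref{eq:c1} along the image by $f^\tau$ of a shortest strong stable path from $f^{-\tau}y_t$ to $f^{-\tau}y'_t$; this image lies in $Z$ if $j$ is large. By (F4) and \eqref{eq:delta}, the values of $F_{\tau+1}-F_\tau$ at $y_t$ and $y'_t$ differ by at most $Cr_\tau\delta_\tau\leq C\varepsilon_\tau\delta_0$. Altogether,
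$$|F_j(y'_t)-F_j(y_t)|\leq C\delta_0\sum_{\tau\geq j}\varepsilon_\tau .$$
The distinct points $y_t,y'_t$ tend to $y$, and $F_j$ is $C^1$. So any limit direction $v$ of $y'_t-y_t$, in a chart of $L$, satisfies \eqref{eq:kernel}.
\end{proof}

\subsection{A common level set}
The temporal functions are neither $C^1$ nor defined on a common domain. The next lemma replaces the constant rank theorem.

\begin{lemma}\label{le:cont}
Assume (a) or (b). There is a compact connected set $K\subset L$, not reduced to a point, such that $\Delta_W$ is constant on $K$ whenever $K\subset\Omega_W$.
\end{lemma}

\begin{proof}
Let $P=[0,1]^d$ be a cube in a chart of $L$. Denote by $\Delta^i:\Omega_i\to\RR$ the coordinates of all the temporal functions, restricted to $P$, and by $F^i_t$ their approximations. Call $g:P\to\RR$ \textit{admissible} if it is a uniform limit of $C^1$ functions $g_t$ such that, for $t$ large,
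$$dg_t=\sum_ic_{i,t}\,dF^i_t .$$
Here $i$ runs over a finite set independent of $t$, and the functions $c_{i,t}$ are uniformly bounded and vanish outside a compact subset of $\Omega_i$ independent of $t$. Admissible functions form an algebra containing the constants. Say that two points of $P$ are equivalent if no admissible function separates them.

Let $K$ be an equivalence class, and $U$ an open neighborhood of $K$ in $P$. By compactness, some finite sum $g$ of squares of admissible functions vanishes on $K$ and is at least $3$ outside $U$. Let $\kappa$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $t$ large, $\kappa(g_t)$ is supported in the compact set $\{g\leq5/2\}\subset U$. This has two consequences.
\begin{itemize}
\item If $U$ is a disjoint union of open sets $U_1$ and $U_2$, then $\mathbf 1_{U_1}\kappa(g)$ is admissible, so $K$ cannot meet both. Hence $K$ is connected.
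\item If $U=\Omega_i$, then $\kappa(g)\Delta^i$, extended by zero, is admissible: it is the limit of $\kappa(g_t)F^i_t$. Hence $\Delta^i$ is constant on $K$.
\end{itemize}

It remains to see that some class is not a point. Otherwise, by the Stone--Weierstrass theorem, there is a map $\Phi:P\to\RR^d$ with admissible coordinates, each within $1/4$ of the corresponding coordinate of the identity. By Brouwer's theorem, the images of its approximations $\Phi_t$ contain $[1/3,2/3]^d$ for $t$ large. So $\int_P|\det D\Phi_t|\geq3^{-d}$. But Proposition~\ref{pro:jac} shows that this integral tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $K$ be given by Lemma~\ref{le:cont}, and let $x\in K$. Put $W(u)=\tF^s(h^ux)$. The set of $u$ such that $K\subset\Omega_{W(u)}$ is open; let $U$ be its component containing $0$. For $u\in U$ and $y\in K$ we have $\Delta_{W(u)}(y)=\Delta_{W(u)}(x)$, so $p_{W(u)}(y)$ lies in $\tF^{ss}(h^ux)$. By Lemma~\ref{le:horo}(2) this point is $h^uy$. Thus
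$$h^uK\subset\tF^{ss}(h^ux)\qquad\text{for all }u\in U .$$

Suppose that $U$ has a finite endpoint $u_0$. Let $y\in K$, and take a product neighborhood of $h^{u_0}y$. For $y'\in K$ near $y$ and $u\in U$ near $u_0$, the points $h^uy$ and $h^uy'$ lie in this neighborhood and in the same weak stable leaf. By (F3) they lie in the same plaque, and then so do $h^{u_0}y$ and $h^{u_0}y'$. The leaf $\tF^s(h^{u_0}y)$ is therefore a locally constant function of $y\in K$. As $K$ is connected, $K\subset\Omega_{W(u_0)}$, a contradiction.

Hence $U=\RR$. The leaf $L$ projects injectively to $M$, so $K$ projects to an infinite set of pairwise parallel points. We conclude by Theorem~\ref{thm:parallel} and Lemma~\ref{le:std}. \qed

\section{Regularity of non-standard actions}\label{sec:exact}

\subsection{Proof of Theorem~\ref{thm:exact}}
Identify $N=TM/E^{uu}$ with the orthogonal complement of $E^{uu}$. Along each strong unstable leaf, choose an orthonormal frame of $N$ which is parallel for the normal connection. By (F1) these frames are uniformly Lipschitz. In them, $Df$ acts on $N$ by matrices which are uniformly Lipschitz along strong unstable leaves. Since $N\cong E^s$, the maps $Df^t$, $t\geq0$, are uniformly bounded on $N$. The form $\omega$ is defined on $N$, with kernel $E^{su}/E^{uu}$.

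Fix $x$ and put $s_j=\|Df^j|_{E^{ss}(x)}\|$ and $J_j=\|Df^j|_{E^{uu}(x)}\|$. The constants below may depend on $\theta$, but not on $x$. Given $t\geq0$, let $\gamma:[-1,1]\to\cF^{uu}(f^tx)$ be a parametrization by arc length with $\gamma(0)=f^tx$. For $0\leq j\leq t$, the speed of $\gamma_j=f^{j-t}\circ\gamma$ is comparable to
$$\rho_j=J_j/J_t\leq Ce^{-\lambda(t-j)}.$$
Take a unit vector $v\in E^{ss}(x)$. Extend its class to a section $V_0$ of $N$ along $\gamma_0$, constant in the frame, and put $V_j=Df^jV_0$. In coordinates $V_{j+1}(u)=Q_j(u)V_j(u)$, where the matrix $Q_j$ is $C\rho_j$-Lipschitz in $u$. We have
$$V_i(u)-V_i(u')=\sum_{j<i}Q_{i-1}(u)\cdots Q_{j+1}(u)\,\bigl(Q_j(u)-Q_j(u')\bigr)\,V_j(u').$$
So the Lipschitz constants $\ell_i$ of the $V_i$ satisfy $\ell_i\leq C\sum_{j<i}\rho_j(s_j+\ell_j)$. Since $\sum_j\rho_j\leq C$, Gronwall's lemma gives $\ell_t\leq C\sum_{j<t}\rho_js_j$. Since $\rho_js_j=\rho_j^{1-\theta}J_t^{-\theta}s_jJ_j^\theta$ and $\theta<1$, we obtain
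\begin{equation}\label{eq:lip}
\ell_t\leq CJ_t^{-\theta}\max_{j\leq t}s_jJ_j^\theta .
\end{equation}
By invariance, $\omega(V_t(u))=\omega(V_0(u))$. Let $x'=\gamma_0(u)$. The vectors $V_0(u)$, for varying $v$, span the transport to $x'$, in our frame, of $E^{su}(x)/E^{uu}(x)$. Hence, up to multiplicative constants,
\begin{equation}\label{eq:angle}
d^{uu}(x,x')+\operatorname{dist}(E^{su}(x),E^{su}(x'))\ \asymp\ d^{uu}(x,x')+\max_v|\omega(V_t(u))| .
\end{equation}

\textit{The right inequality.} Given $x'$ with $0<d^{uu}(x,x')\leq1$, take the largest $t$ such that $d^{uu}(f^tx,f^tx')\leq1$. Then $x'=\gamma_0(u)$ for some $u$, and $J_t^{-1}\leq Cd^{uu}(x,x')$. By \eqref{eq:lip},
$$|\omega(V_t(u))|\leq C(s_t+\ell_t)\leq CB_\theta(x)J_t^{-\theta},$$
and \eqref{eq:angle} concludes.

\textit{The left inequality.} For every $\ell$ there is $\eta>0$ with the following property: any $\ell$-Lipschitz section $V$ of $N$ along a strong unstable arc of radius $1$, with norm $1$ at the center, satisfies $\max|\omega(V)|\geq\eta$. Otherwise the Arzel\`a--Ascoli theorem would give a non-zero Lipschitz section of $N$ along an arc, annihilated by $\omega$. By Theorem~\ref{thm:main}(b), $\phi$ would be standard.

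To bound $B_\theta(x)$, it suffices to bound $s_tJ_t^\theta$ at the times $t$ for which it equals $\max_{j\leq t}s_jJ_j^\theta$. We may also assume that $t$ is large enough for $\gamma_0$ to have length less than $1$. For such a $t$, choose $v$ with $|Df^tv|=s_t$. Then $|V_t(0)|\geq C^{-1}s_t$, while $\ell_t\leq Cs_t$ by \eqref{eq:lip}. The previous paragraph applies to $V_t/|V_t(0)|$, with $\ell$ independent of $x$ and $t$. Together with \eqref{eq:angle} it gives
$$s_t\leq C\max_u|\omega(V_t(u))|\leq C\bigl(1+[E^{su}]_\theta(x)\bigr)J_t^{-\theta}.$$
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:point}}
We may assume that $1/d<\theta<1$. Suppose that $\phi$ is not standard. At every point $x$,
\begin{equation}\label{eq:det}
|\det Df^t(x)|\leq Cs_t^dJ_t\leq CB_\theta(x)^dJ_t^{1-d\theta}.
\end{equation}
In case (1), Theorem~\ref{thm:exact} gives a point where $B_\theta$ is finite. There $\det Df^t\to0$, which is impossible if $f$ preserves a volume. In case (2), $B_\theta$ is bounded on a smaller arc $I_0$, so $\det Df^t\to0$ uniformly on $I_0$. Every point of $M$ is at bounded weak stable distance from $I_0$. By bounded distortion, $\det Df^t\to0$ uniformly on $M$. This is impossible, since $f^t$ is onto. \qed

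\subsection{Proof of Corollary~\ref{cor:global}}
By (F1) and invariance, $E^{ss}$ is uniformly Lipschitz along weak stable leaves. Along strong unstable leaves, $E^s$ and $E^{uu}$ are Lipschitz, so $E^{ss}=E^{su}\cap E^s$ and $E^{su}$ have the same H\"older regularity. The first assertion now follows from Theorem~\ref{thm:exact}.

Let $k=1$ and $\theta=1/d$. If the flow preserves a volume, then $J_t^{-1}$ is comparable to $|\det Df^t|_{E^{ss}}|$. In that case, boundedness of $B_\theta$ means exactly that $s_t^d\leq C|\det Df^t|_{E^{ss}}|$, which is uniform quasiconformality. It remains to see that if $B_\theta$ is bounded, the flow preserves a volume. By \eqref{eq:det}, the Jacobians of the flow are bounded for positive times. Averaging the pull-backs of the Riemannian volume then gives an absolutely continuous invariant measure. For a transitive $C^2$ Anosov flow, such a measure has a continuous positive density \cite{LS}. \qed

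\section{Conclusion}\label{sec:concl}

\subsection{Can the hypotheses be weakened?}
Geodesic flows of hyperbolic surfaces show that $n\geq3$ is needed. For the other hypotheses, let $A\in\mathrm{GL}(n,\ZZ)$ be hyperbolic with a single expanding eigenvalue $\xi>1$. Suspend it with a smooth roof function $\varrho$ for which two closed orbits have incommensurable periods, and take the product with the translation action on $\TT^{k-1}$. This action preserves a volume and is not standard.

\textit{The exponent $1/(n-1)$.} Let $A$ be the companion matrix of $z^n-mz^{n-1}-1$, with $m$ a large integer. Then $m<\xi<m+1$, and the other roots satisfy $|z|^{n-1}\leq1/(m-1)$. Given $\theta<1/(n-1)$, the function $B_\theta$ is bounded for $m$ large, so $E^{ss}$ is $\theta$-H\"older. The slope of $E^{uu}$ is, up to sign, the series $\sum_{j\geq1}\xi^{-j}(\partial_u\varrho)\circ A^{-j}$, where $\partial_u$ is the derivative in the expanding direction. It converges in $C^1$. So $E^{su}$ is $\theta$-H\"older.

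\textit{Bounded variation.} Use instead $z^n-mz(2z-1)^{n-2}+1$. By Rouch\'e's theorem it has $n-1$ roots in the unit disc. One of them, $\zeta$, is real with $|\zeta|\sim1/m$, while $\xi\sim2^{n-2}m$. Let $s$ be an eigenvector for $\zeta$. The strong stable holonomy over the translation by $s$, and the slope of $E^{ss}$ in the direction $s$, are given by
$$\sum_{j\geq0}\bigl(\varrho(A^jx+\zeta^js)-\varrho(A^jx)\bigr)\qquad\text{and}\qquad\sum_{j\geq0}\zeta^j\,d\varrho(A^jx)s .$$
Both are $\theta$-H\"older along unstable lines when $|\zeta|\xi^\theta<1$. For any given $\theta<1$ this holds for $m$ large.

\textit{The volume in Corollary~\ref{cor:point}(1).} Let $e$ be the expanding eigenvector with first coordinate $1$. Replace $A$ by $x\mapsto Ax-c\sin(2\pi x_1)e$, where $2\pi c=\xi-1-\varepsilon$. This diffeomorphism expands $\RR e$ by at least $1+\varepsilon$, and its differential acts as $A$ on the quotient, so it is Anosov. Its unstable multiplier at $0$ is $1+\varepsilon$. For $\varepsilon>0$ small, $B_\theta$ is finite on the corresponding compact orbit for every $\theta<1$. So, without an invariant volume, finiteness of $[E^{su}]_\theta$ at one point, which is what the proof uses, does not force the action to be standard.

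\subsection{What remains to be done?}
The examples above are topologically equivalent to suspensions. They show that our exponents are optimal for conjugacy and for integrability. We make no such claim for topological equivalence, and we do not classify the non-standard actions, which include the flows of \cite{FMP}. We also leave open the exact regularity of $E^{uu}$ along stable leaves when no volume is preserved, and the question of \cite{Go} when $\dim E^{uu}\geq2$.

\end{document}
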